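\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in,hmargin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}

\title[A sharp stable range for Prym representations]{A Sharp Stable Range for the Twisted Cohomology of Mapping Class Groups with Level Structures}
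\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an additive constant, the range in which Zhong's formula computes the cohomology of the level-$\ell$ mapping class group with coefficients in tensor powers of the Prym representation. In genus $g$ and degree $k$, the formula for the $r$-th tensor power holds when $3k+r\le 2g-5$, and fails whenever $3k+r$ is even and at least $2g+2$. The previously known range was quadratic in $k+r$. As a corollary, the symplectic Prym representation of an unbranched finite abelian cover is infinitesimally rigid in genus at least $5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\Sigma_{g,p}^b$ be an oriented surface of genus $g$ with $p$ punctures and $b$ boundary components, and let $\Mod(S)=\Mod_{g,p}^b$ be its pure mapping class group. For $\ell\ge2$, the level-$\ell$ subgroup $\Mod_{g,p}^b(\ell)$ is the kernel of the action on $H_1(S;\Z/\ell)$. It acts on the cohomology of abelian covers of $S$ through the Prym representations of Looijenga \cite{Loo97}. Zhong \cite{Zho} computed its $k$-th cohomology with coefficients in the $r$-th tensor power of the Prym representation, provided $g$ exceeds a quadratic function of $k+r$.

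Our main result is that this computation is valid as soon as $3k+r\le 2g-5$, and that only the constant $5$ could be improved. As a consequence, the genus needed for the rigidity of unbranched Prym representations drops from $41$ to $5$.

The difficulty is that the relevant covers can be nontrivial on almost all of the surface, which leaves no room for a stability argument. We split the coefficients according to $r$-tuples of characters and use one of two different arguments, depending on the rank of the group the characters generate.

We state the rigidity result first, as it needs less notation.

\subsection{Rigidity Theorem}

Let $\mu\colon H_1(\Sigma_g;\Z)\to A$ be a surjection onto a finite abelian group, with associated closed cover $\widehat S\to\Sigma_g$. Let $\Mod(S,A)\le\Mod(S)$ be the stabilizer of $\mu$. Its elements lift to $\widehat S$, and the lifts act on $H^1(\widehat S;\mathbb R)$ by symplectic maps commuting with $A$. This is the \textbf{symplectic Prym representation}. Let $\mathfrak g_A$ be the centralizer of $A$ in $\mathfrak{sp}(H^1(\widehat S;\mathbb R))$. The adjoint action of $\Mod(S,A)$ on $\mathfrak g_A$ does not depend on the lifts.

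\begin{mainthm}\label{A}
Let $g\ge5$ and $p,b\ge0$. Then $H^1(\Mod(S,A);\mathfrak g_A)=0$. That is, the symplectic Prym representation is infinitesimally rigid.
\end{mainthm}

\begin{remark}
The corresponding result \cite[Theorem A]{Zho} requires $g\ge41$ and $p+b\ge1$. It is also stated for covers with nontrivial monodromy around the punctures and boundary, which we do not treat.
\end{remark}

\subsection{Computations of Twisted Cohomology}

Assume $p+b\ge1$. Put $\D=H_1(\Sigma_g;\Z/\ell)$, let $S_\D\to S$ be the associated $\D$-cover, and let $\fH=H^1(S_\D;\Q)$. The group $\Gamma=\Mod_{g,p}^b(\ell)$ acts on $\fH$ by the lifts that fix all punctures and boundary components. Let
\[R=\Q[\kappa_1,\kappa_2,\dots,e_1,\dots,e_p],\qquad \deg\kappa_i=2i,\quad \deg e_j=2.\]
This ring maps to $H^\bullet(\Gamma;\Q)$ by the Miller--Morita--Mumford classes and the Euler classes at the punctures.

Let $\mathcal E\to B\Gamma$ be the universal bundle with fiber the interior of $S_\D$, and let $\mathcal E^r$ be its $r$-fold fiber product, with coordinates $y_1,\dots,y_r$. A \textbf{$\D$-weighted partition} $\widetilde P$ is a partition of $\{1,\dots,r\}$ together with an element $(d_i)_{i\in B}$ of $\D^B/\D$ for each block $B$. Let $a_{\widetilde P}\in H^\bullet(\mathcal E^r;\Q)$ be dual to the locus where $d_i^{-1}y_i=d_j^{-1}y_j$ for all $i,j$ in a common block. Let $v_B$ be the Euler class of the vertical tangent bundle at $y_{\min B}$. As in \cite{Zho}, let $A'_r(\ell)$ be the graded vector space with basis the formal monomials
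\begin{equation}\label{basis}
a_{\widetilde P}\prod_B v_B^{n_B},\qquad n_B\ge0,\quad n_B\ge1\text{ if }|B|=1.
\end{equation}
Such a monomial has degree $2\sum_B(|B|-1+n_B)$. The top cohomology of the fiber of $\mathcal E^r$ is $\fH^{\otimes r}$, in degree $r$. So the edge map of the Serre spectral sequence defines
\[\Theta\colon\big(R\otimes A'_r(\ell)\big)^{k+r}\longrightarrow H^k\big(\Mod_{g,p}^b(\ell);\fH^{\otimes r}\big).\]
This map is $R$-linear, and it commutes with permutations if they act on $\fH^{\otimes r}$ with Koszul signs.

\begin{mainthm}\label{B}
Let $g\ge2$, $\ell\ge2$, $p+b\ge1$ and $k,r\ge0$.
\begin{enumerate}
\item If $3k+r\le2g-5$, then $\Theta$ is an isomorphism.
\item If $3k+r\le2g-2$, then $\Theta$ is injective.
\item If $3k+r$ is even and $3k+r\ge2g+2$, then $\Theta$ is not injective.
\end{enumerate}
\end{mainthm}

\begin{remark}
The source of $\Theta$ is zero when $k+r$ is odd, so (1) is then a vanishing theorem. For even $\ell$ the constant in (2) is optimal (Remark \ref{even}). We do not determine the optimal constant in (1).
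\end{remark}

\subsection{Sharpness and Historical Remarks}

In our indexing, \cite[Theorem B]{Zho} gives (1) for
\[g\ge 2(k+r)^2+7(k+r)+2.\]
That bound comes from Putman's theorem \cite{Put}, which is the case $r=0$ and holds for $g\ge2k^2+7k+2$. Theorem \ref{B} replaces it by $g\ge(3k+r+5)/2$. By part (3), the coefficients of both $k$ and $r$ are optimal.

Gaifullin \cite{Gai} recently proved that $H_k$ of the Torelli group is a finite-dimensional algebraic representation of $\Sp_{2g}(\Z)$ when $k\le g-2$ and $p+b\le1$. Together with Borel's theorem, this gives a linear range in Putman's theorem for those surfaces. It does not cover Prym coefficients, on which the Torelli group acts nontrivially. Gaifullin's method, which rests on Minahan's complex of homologous curves theorem \cite{Min}, is the starting point of Section \ref{torelli}.

For the full mapping class group, the stable cohomology with coefficients in $H^1(S;\Q)^{\otimes r}$ is due to Looijenga \cite{Loo96} and Kawazumi \cite{Kaw}. A stable range of the shape $3k+r\le2g+O(1)$ appears in Boldsen's work on split coefficient systems \cite{Bol}. Miller, Patzt, Petersen and Randal-Williams \cite{MPPR} obtained a range of smaller slope that is uniform over all irreducible symplectic coefficients. Our use of bar complexes follows \cite{GKRW,MPPR}.

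For stabilizers of a homomorphism to an abelian group of rank $\rho$, Putman \cite{PutP} proved stability with a slope that deteriorates as $\rho$ grows. Proposition \ref{trivial} below is an acyclicity estimate whose slope is independent of $\rho$. The relations behind part (3) are of the kind found by Morita \cite{Mor}; see also \cite{RW}.

\subsection{An Example}

For $r=2$, the monomials \eqref{basis} are $v_1^iv_2^j$ with $i,j\ge1$, and $a_dv^n$ with $d\in\D$ and $n\ge0$. The table compares the two ranges.
\[
\begin{array}{c|c|c|c}
k&\dim H^k(\Gamma;\fH^{\otimes2})&\text{range in \cite{Zho}}&\text{Theorem \ref{B}}\\ \hline
0&\ell^{2g}&g\ge24&g\ge4\\
1&0&g\ge41&g\ge5\\
2&1+(p+2)\ell^{2g}&g\ge62&g\ge7
\end{array}
\]

\subsection{Proof ideas}

Over $\C$, the dual of $\fH^{\otimes r}$ is a sum of modules $V_{\chi_1}\otimes\dots\otimes V_{\chi_r}$ indexed by characters of $\D$. Let $\rho$ be the least number of generators of $\langle\chi_1,\dots,\chi_r\rangle$. We prove homological stability for each summand by induction on $r$.
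\begin{enumerate}
\item We extend Minahan's theorem to surfaces with many punctures. Following Gaifullin, we deduce that Dehn twists act unipotently on twisted homology of the Torelli group.
\item If $r\le2\rho-2$, there is a curve on which at least $\rho-1$ of the characters are trivial, but not all. Pushing a puncture around this curve gives a vanishing theorem in which those tensor factors cost nothing.
\item If $r\ge2\rho-1$, we split off subsurfaces on which all characters are trivial. This costs genus $\rho$, and the tensor factors cost genus $r/2$. A filtration of a bar complex shows that the total cost is the maximum of these two numbers and not their sum.
\item We pass to all surfaces by the Birman exact sequence and compare with the answer in very large genus.
\end{enumerate}

\noindent\textbf{Outline.} Section 2 collects preliminaries. Section 3 proves the acyclicity estimates. Section 4 studies twisted homology of the Torelli group. Theorem \ref{B} is proved in Section 5 and Theorem \ref{A} in Section 6.

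\section{Preliminaries}

Homology has complex coefficients unless stated otherwise. A \emph{hole} is a puncture or a boundary component. We write $\Gamma_g=\Mod_g^1$ and $\Gamma_g(\ell)=\Mod_g^1(\ell)$, and $\natural$ for boundary connected sum. Relative group homology means the homology of a mapping cone.

\subsection{Stable cohomology of the mapping class group}

\begin{thm}[{Galatius--Kupers--Randal-Williams \cite[Theorem B(i)]{GKRW}}]\label{harer}
$H_d(\Gamma_g,\Gamma_{g-1};\Z)=0$ for $3d<2g$.
\end{thm}

\begin{thm}[Madsen--Weiss \cite{MW}, Looijenga \cite{Loo96}, Putman \cite{Put}]\label{large}
For $g$ large compared with $k$, the map $R^k\to H^k(\Mod_{g,p}^b(\ell);\Q)$ is an isomorphism.
\end{thm}

\subsection{Level-$\ell$ mapping class groups}

Let $S$ be non-closed of positive genus. If $S'=S\setminus\{q\}$, and $S''$ is obtained from $S'$ by blowing up $q$ to a boundary component, there are exact sequences \cite[Section 2]{Put}
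\begin{gather}
1\to\pi_1(S_\D)\to\Mod(S')(\ell)\to\Mod(S)(\ell)\to1,\label{birman}\\
1\to\Z\to\Mod(S'')(\ell)\to\Mod(S')(\ell)\to1.\label{central}
\end{gather}
The second is a central extension, and it exists for closed $S$ as well.

Now let $b\ge1$. A \emph{character} is a homomorphism $\chi\colon\D\to\C^\times$. It defines a rank one local system $L_\chi$ on $S$, which we trivialize along the first boundary component. A mapping class fixing $\chi$ has a unique lift to $L_\chi$ that is the identity there. It therefore acts on $V_\chi(S)=H_1(S;L_\chi)$ and on the fiber $\lambda_\chi(q)$ of $L_\chi$ at a puncture $q$. We have $H_1(S_\D)=\bigoplus_\chi V_\chi(S)$, and we write $V_{\vec\chi}=V_{\chi_1}\otimes\dots\otimes V_{\chi_r}$. We use three elementary facts.
\begin{itemize}
\item[(F1)] There is an exact sequence $0\to\lambda_\chi(q)\to V_\chi(S\setminus q)\to V_\chi(S)\to0$. Pushing $q$ around a loop of class $x$ acts on $\lambda_\chi(q)$ by $\chi(x)^{\pm1}$. The level-$\ell$ group of $S\setminus q$ acts trivially on $\lambda_\chi(q)$.
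\item[(F2)] If $\chi$ is trivial on $T\cong\Sigma_h^1$, then $V_\chi(S\natural T)=V_\chi(S)\oplus H_1(T)$, by Mayer--Vietoris.
\item[(F3)] If $\chi(\gamma)^n=1$ for a simple closed curve $\gamma$, then $(T_\gamma^n-1)^2=0$ on $V_\chi(S)$. Indeed, the lift of the twist $T_\gamma^n$ is the identity outside an annulus.
\end{itemize}

\subsection{Symplectic groups}

For primitive $x\in\Z^{2g}$, let $t_x$ be the transvection $y\mapsto y+\langle x,y\rangle x$.

\begin{thm}\label{arith}
Let $g\ge2$ and let $G\le\Sp_{2g}(\Z)$ have finite index.
\begin{enumerate}
\item \textup{(Tavgen \cite{Tav}; see \cite{Gai})} $\Sp_{2g}(\Z)=\langle t_{x_1}\rangle\cdots\langle t_{x_m}\rangle$ for some $x_1,\dots,x_m$.
\item \textup{(Mennicke \cite{Men})} The level-$\ell$ congruence subgroup is generated by the $t_x^\ell$.
\item \textup{(Bass--Milnor--Serre \cite[Theorem 16.2]{BMS})} A finite-dimensional representation of $G$ over $\Q$ agrees on a finite-index subgroup with an algebraic representation of $\Sp_{2g}$.
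\item \textup{(Borel \cite{Bor}; for the range see \cite{Tsh}, \cite[Theorem 2.3]{KRW})} If $E$ is algebraic, then $H_i(G;E)\to H_i(\Sp_{2g}(\Z);E)$ is an isomorphism for $i<g$.
\end{enumerate}
\end{thm}

We also need the following standard form of Witt's theorem.

\begin{lem}\label{witt}
Let $(w_1,\dots,w_n)$ and $(w_1',\dots,w_n')$ be partial bases of $\D$ with the same pairings, and with $w_i=w_i'$ for $i\le\rho$. Then the first is carried to the second by a product of powers of transvections $t_x$ with $x$ orthogonal to $w_1,\dots,w_\rho$ modulo $\ell$.
\end{lem}

\begin{proof}
By induction we may take $n=\rho+1$. Unimodular vectors modulo $\ell$ lift to primitive vectors, so by the Chinese remainder theorem we may take $\ell$ to be a power of a prime $\pi$. Put $K=\langle w_1,\dots,w_\rho\rangle^\perp$, $v=w_n$ and $v'=w_n'$. Then $v'-v\in K$. If $\langle v,v'\rangle$ is a unit, a power of $t_{v'-v}$ takes $v$ to $v'$. Otherwise, note that $\langle v,-\rangle$ and $\langle v',-\rangle$ are nonzero on $K/\pi K$. A vector space is not a union of two proper subspaces, so some $y\in K$ pairs to a unit with both. Apply the first case to move $v$ to $v+y$, and then $v+y$ to $v'$.
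\end{proof}

\subsection{Chain complexes and posets}

For a chain complex $X$, let $X[n]$ be $X$ shifted up by $n$. Write $X\succeq n$ if $H_d(X)=0$ for $d<n$. We say that $X$ is \emph{built from} some complexes if it is obtained from them by direct sums, quasi-isomorphisms and (possibly infinitely many) successive extensions. If $H_d$ vanishes on each of those complexes, then $H_d(X)=0$.

For a simplicial complex or poset $X$, let $K(X)$ be its augmented chain complex, graded by the number of vertices. Thus $K(\emptyset)=\C$, and $K(X)\succeq n$ means that $X$ is $(n-2)$-acyclic. All our posets have finite height. The first lemma is due to Quillen \cite{Qui}.

\begin{lem}\label{quillen}
For a map of posets $f\colon\cP'\to\cP$, the cone of $K(\cP')\to K(\cP)$ is built from the complexes $K(f^{-1}\cP_{\le T})\otimes K(\cP_{>T})[1]$ with $T\in\cP$.
\end{lem}

\begin{proof}
Order $\cP'\sqcup\cP$ by adding the relations $T'<T$ for $f(T')\le T$. This poset deformation retracts onto $\cP$. Filter the chains not contained in $\cP'$ by their least element of $\cP$.
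\end{proof}

\begin{lem}\label{double}
Let $X$ be a simplicial complex and $\cP$ a poset. Suppose each simplex $\alpha$ is assigned a downward closed subposet $\cP_\alpha$, with $\cP_\alpha\subset\cP_{\alpha'}$ when $\alpha'\subset\alpha$. Put $X_T=\{\alpha:T\in\cP_\alpha\}$. Then $K(\cP)$ is built from
\begin{itemize}
\item the total complex $D=\bigoplus_\alpha K(\cP_\alpha)[\dim\alpha]$;
\item $K(X)$ and the complexes $K(\cP_{<T})[1]\otimes K(X_T)$ with $T\in\cP$.
\end{itemize}
\end{lem}

\begin{proof}
The cone of $D\to K(\cP)$ has a basis of pairs consisting of a simplex $\alpha$ and a chain in $\cP_\alpha$, either of which may be empty. Filter it by the largest element of the chain.
\end{proof}

\section{Complexes of Curves and Subsurfaces}

\subsection{Known results}

Let $F$ be a connected surface of genus $g(F)$ with a fixed interval in its boundary. A \emph{summand} of $F$ is the isotopy class of a subsurface $T\cong\Sigma_h^1$, $h\ge1$, that contains the interval and is cut off by an arc joining its endpoints. Summands form a poset $\cS(F)$ under inclusion. If $F=\Sigma_g^1$, then $F$ is itself a summand, and $\cS^\circ(F)$ denotes the poset of the other summands. The summands strictly containing $T$ correspond to the summands of $F\setminus T$.

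If $x\in H_1(F;\Z)$ has primitive image in the homology of the closed surface, let $C_x(F)$ be the complex of oriented simple closed curves of class $x$. Its simplices are the sets of disjoint curves.

\begin{thm}\label{known}\mbox{}
\begin{enumerate}
\item \textup{(Harer \cite{Har}; see \cite[Section 4]{Wah})} Fix points on two different boundary components of $F$. The complex $\mathcal A(F)$ of nonseparating systems of arcs joining them satisfies $K(\mathcal A(F))\succeq 2g(F)+1$.
\item \textup{(\cite[Theorem 3.4]{GKRW})} $K(\cS^\circ(\Sigma_g^1))\succeq g-1$.
\item \textup{(Minahan \cite{Min})} $K(C_x(\Sigma_g))\succeq g-1$.
\item \textup{(Kent--Leininger--Schleimer \cite[Section 7]{KLS})} Let $g(F)\ge2$. Forgetting a puncture $q$ maps the complex of curves on $F\setminus q$ that are essential in $F$ onto the curve complex of $F$, and the fibers are trees. So this map is a homotopy equivalence over every subcomplex.
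\end{enumerate}
\end{thm}

\subsection{Summands and splitting curves}

Suppose the holes of $F$ are divided into nonempty sets $B_-$ and $B_+$. Let $\cL(F)$ be the poset of nonperipheral curves separating $B_-$ from $B_+$, ordered by inclusion of the $B_-$ side. These are the splitting curves studied in \cite{Min}. We include a proof of the bounds we need.

\begin{lem}\label{split}
Let $F$ have genus $g$.
\begin{enumerate}
\item $K(\cS(F))\succeq g$.
\item $K(\cL(F))\succeq g-1$. If $F$ has at least three holes, then $K(\cL(F))\succeq g$.
\end{enumerate}
\end{lem}

\begin{proof}
Treat all holes as boundary components, and use induction on minus the Euler characteristic of $F$. Cutting $F$ along a simplex $\alpha$ of $\mathcal A(F)$ gives a connected surface $F_\alpha$ of genus at least $g-\dim\alpha$.

(1) If $F$ has one hole, then either $g=0$ or $\cS(F)$ has a largest element. Otherwise, take arcs from the boundary component containing the interval, starting outside the interval, to another component. Apply Lemma \ref{double} with $X=\mathcal A(F)$ and $\cP_\alpha=\cS(F_\alpha)$. Then $D\succeq g$ by induction, and $K(X)\succeq g$. For $T$ of genus $h$ we have $\cP_{<T}=\cS^\circ(T)$ and $X_T=\mathcal A(F\setminus T)$. So the term of $T$ is $\succeq h+(g-h)$.

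(2) Suppose first that $F$ has two holes and $g\ge1$. Place the interval on $B_-$, and let $\cS'\subset\cS(F)$ consist of the summands of genus less than $g$. We obtain $\cS(F)$ from $\cS'$ by coning off $\cS^\circ(T)$ for each $T$ of genus $g$. Hence $K(\cS')\succeq g-1$.

Define $f\colon\cS'\to\cL(F)$ by taking the inner boundary of a neighborhood of $B_-\cup T$. Let $\gamma$ have sides $F_-$ and $F_+$, of genera $h$ and $g-h$. Then $f^{-1}\cL(F)_{\le\gamma}=\cS(F_-)$ and $\cL(F)_{>\gamma}=\cL(F_+)$. By Lemma \ref{quillen}, the cone of $f$ is $\succeq h+(g-h-1)+1$. So $K(\cL(F))\succeq g-1$.

If $F$ has at least three holes, we may assume $|B_+|\ge2$. Take arcs joining two members of $B_+$, and apply Lemma \ref{double} with $\cP_\alpha$ the set of curves disjoint from $\alpha$. The holes of $F_\alpha$ are $B_-$ and a new set $B'_+$. If $|B_+'|\ge2$, then $\cP_\alpha=\cL(F_\alpha)$. If $|B_+'|=1$, then either $\cP_\alpha$ has a largest element or $F_\alpha$ is an annulus. In all cases $K(\cP_\alpha)\succeq g(F_\alpha)$, so $D\succeq g$. Also $K(X)\succeq g$. The term of a curve $\gamma$ is $K(\cL(F_-))[1]\otimes K(\mathcal A(F_+))\succeq g(F_-)+g(F_+)=g$.
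\end{proof}

\subsection{Homologous curves on punctured surfaces}

Let $S=\Sigma_{g,p}^1$. Two disjoint curves of $C_x(S)$ cobound a subsurface without holes. So for each simplex $\sigma$, a single component $S_\sigma$ of $S\setminus\sigma$ contains all the holes of $S$. If $\dim\sigma\ge1$, the complement of $S_\sigma$ is a surface $W\cong\Sigma_h^2$ with $h=g-1-g(S_\sigma)$. In that case $\sigma$ consists of $\partial W$ and a chain in $\cL(W)$.

\begin{lem}\label{group}
Let $Y_\sigma$ be a system of complexes indexed by the simplices of $C_x(S)$, with compatible maps to faces. Suppose $Y_\sigma$ and these maps depend only on $S_\sigma$, and that $Y_\sigma\succeq g(S_\sigma)$. Then the total complex $\bigoplus_\sigma Y_\sigma[\dim\sigma]$ is $\succeq g-1$.
\end{lem}

\begin{proof}
Filter by $g(S_\sigma)$. A vertex contributes $Y_\sigma\succeq g-1$. The simplices with a given $W$ contribute $Y_\sigma\otimes K(\cL(W))[1]\succeq g(S_\sigma)+h$, by Lemma \ref{split}.
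\end{proof}

\begin{prop}\label{homologous}
$K(C_x(\Sigma_{g,p}^1))\succeq g-1$ for all $p\ge0$.
\end{prop}

\begin{proof}
We may assume $g\ge2$. The case $p=0$ follows from Theorem \ref{known}(3),(4). Assume the result for $S$, and let $S'=S\setminus q$ and $x\in H_1(S';\Z)$. Let $\delta$ be the class of a loop around $q$, and let $X$ be the complex of curves whose class is $x+j\delta$ for some $j\in\Z$. Then $K(X)\succeq g-1$ by Theorem \ref{known}(4). Let $X_j=C_{x+j\delta}(S')$. The values of $j$ on a simplex of $X$ differ by at most one.

Starting from $X_0$, add the vertices of $X_1,X_{-1},X_2,\dots$ in turn. When $X_j$ is added, the relative chain complex is $\bigoplus_{\sigma\subset X_j}K(\operatorname{Lk}\sigma)[\dim\sigma]$, where $\operatorname{Lk}\sigma$ is the link of $\sigma$ among the earlier vertices. This link consists of the curves in $S'_\sigma$ that separate $q$ and a prescribed one of the two cut curves from all the other holes. So it is $\cL(S'_\sigma)$, for a surface with at least four holes. Lemmas \ref{split} and \ref{group} give $H_i(X,X_0)=0$ for $i\le g-2$. Hence $K(X_0)\succeq g-1$.
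\end{proof}

\subsection{Summands in the kernel of a homomorphism}

For a homomorphism $\mu$ from $H_1(\Sigma_g^1;\Z)$ to an abelian group, let $\cS(\mu)$ be the poset of summands on which $\mu$ vanishes.

\begin{prop}\label{trivial}
If $\mu$ takes values in $(\Z/\ell)^\rho$, then $K(\cS(\mu))\succeq g-\rho$.
\end{prop}

\begin{proof}
Say that an abelian group $A$ has \emph{cost} $a$ if $K(\cS(\mu))\succeq g-a$ for all $g$ and all $\mu$ with values in $A$. The trivial group has cost $0$ by Lemma \ref{split}.

\emph{Costs add.} Let $A,A'$ have costs $a,a'$. Apply Lemma \ref{quillen} to the inclusion $\cS(\mu,\mu')\subset\cS(\mu)$. It shows that $K(\cS(\mu,\mu'))$ is built from $K(\cS(\mu))$ and the complexes
\[K(\cS(\mu'|_T))\otimes K(\cS(\mu|_{\Sigma_g^1\setminus T})).\]
So $A\times A'$ has cost $a+a'$.

\emph{$\Z$ has cost $1$.} Put $S=\Sigma_g^1$. A nonzero $\nu\colon H_1(S;\Z)\to\Z$ is a multiple of $\langle x,-\rangle$ for a primitive $x$. Apply Lemma \ref{double} with $X=C_x(S)$, $\cP=\cS(\nu)$ and $\cP_\sigma=\cS(S_\sigma)$. Then $D\succeq g-1$ by Lemmas \ref{split} and \ref{group}, and $K(X)\succeq g-1$. For $T$ of genus $h$ we have $\cP_{<T}=\cS^\circ(T)$ and $X_T=C_x(S\setminus T)$. So the term of $T$ is $\succeq h+(g-h-1)$.

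\emph{$\Z/\ell$ has cost $1$.} Let $\mu$ take values in $\Z/\ell$. Since $H_1(T;\Z)$ is a direct summand of $H_1(S;\Z)$, every chain in $\cS(\mu)$ lies in $\cS(\nu)$ for some integral lift $\nu$ of $\mu$. So $K(\cS(\mu))$ is quasi-isomorphic to the \v Cech complex with terms $K(\cS(\nu_0,\dots,\nu_i))[i]$, indexed by tuples of lifts. By the first two steps, each term is $\succeq(g-i-1)+i$.

The proposition follows by adding costs.
\end{proof}

\section{Twisted Homology of the Torelli Group}\label{torelli}

In this section $S=\Sigma_{g,p}^1$. Let $\I=\I(S)$ be the kernel of the action of $\Mod(S)$ on $H_1(S;\Z)$. Let $G(S)$ be the preimage of $\Gamma_g(\ell)$ in $\Mod(S)$.

\subsection{Unipotence}

For trivial coefficients and $p=0$, the next lemma and its proof are Gaifullin's \cite{Gai}.

\begin{lem}\label{unip}
Let $\gamma$ be a vertex of $C_x(S)$ and let $U$ be a module over $\langle\I,T_\gamma^n\rangle$. Suppose $(T_{\gamma'}^n-1)^NU=0$ for every vertex $\gamma'$ of $C_x(S)$. Then $(T_\gamma^n-1)^{N(j+1)}H_j(\I;U)=0$ for $j\le g-2$.
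\end{lem}

\begin{proof}
Twists about curves of class $x$ agree modulo $\I$, so the $T_{\gamma'}^n$ define a single element $t$ of $\langle\I,T_\gamma^n\rangle/\I$. A mapping class preserving a simplex $\sigma$ preserves $S_\sigma$, and hence fixes each oriented curve of $\sigma$. The element $t$ acts on the spectral sequence
\[E^1_{i,i'}=\bigoplus_{\sigma}H_{i'}(\I_\sigma;U)\Longrightarrow H^{\I}_{i+i'}(C_x(S);U),\]
where $\sigma$ runs over orbit representatives of $i$-simplices. On the summand of $\sigma$, represent $t$ by $T_{\gamma'}^n$ with $\gamma'\in\sigma$. This twist fixes $\sigma$ and centralizes $\I_\sigma$, so it acts only through the coefficients. Thus $(t-1)^N$ kills $E^1$, and $(t-1)^{N(j+1)}$ kills the abutment in degree $j$. By Proposition \ref{homologous}, the abutment surjects onto $H_j(\I;U)$ for $j\le g-2$.
\end{proof}

\subsection{Changing the level}

The range in the next result does not depend on the number of tensor factors. Compare \cite[Theorem D]{Put}, where the range is quadratic.

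\begin{prop}\label{level}
Let $\mu\colon H_1(\Sigma_g^1;\Z)\to(\Z/\ell)^\rho$ be surjective, with stabilizer $\Gamma_g(\mu)\le\Gamma_g$. Suppose $\chi_1,\dots,\chi_r$ factor through $\mu$. Then
\[H_k(\Gamma_g(\ell);V_{\vec\chi})\longrightarrow H_k(\Gamma_g(\mu);V_{\vec\chi})\]
is an isomorphism for $k\le g-2$.
\end{prop}

\begin{proof}
The module $V_{\vec\chi}$ is defined over a cyclotomic field. We use this form and regard it as a $\Q$-vector space. Put $G=\Gamma_g(\mu)/\I$ and $E=H_j(\I;V_{\vec\chi})$, with $j\le g-2$. By Theorem \ref{arith}(2) and Lemma \ref{witt}, the group $G$ is generated by all the $t_x^\ell$ together with the $t_x$ with $\mu(x)=0$. By (F3) and Lemma \ref{unip}, these generators act unipotently on $E$.

On the module induced from $E$ to $\Sp_{2g}(\Z)$, each $t_x$ satisfies a polynomial identity $(t_x^\ell-1)^N=0$. By Theorem \ref{arith}(1), every orbit therefore spans a finite-dimensional space. So $E$ is a union of finite-dimensional $G$-modules.

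By Theorem \ref{arith}(3), each of these agrees with an algebraic representation on a finite-index subgroup. Each generator of $G$ is unipotent in both actions, and two unipotent matrices with a common power are equal. So the two actions agree on $G$. By Theorem \ref{arith}(4), the map of Hochschild--Serre spectral sequences induced by $\Gamma_g(\ell)\le\Gamma_g(\mu)$ is an isomorphism on $E^2_{i,j}$ for $i<g$ and $j\le g-2$. The result follows.
\end{proof}

\subsection{A vanishing theorem}

The next lemma exchanges a tensor factor for a puncture.

\begin{lem}\label{trade}
Let $Y$ be a $G(S)$-module and let $\chi_1,\dots,\chi_m$ be characters with $\chi_1\ne1$. Put $S'=S\setminus q$ and
\[Y'=Y\otimes\lambda_{\chi_1}(q)\otimes V_{\chi_2}(S')\otimes\dots\otimes V_{\chi_m}(S').\]
Then $C_\bullet(G(S);Y\otimes V_{\vec\chi}(S))$ is built from $C_\bullet(G(S');Y')[-1]$ and complexes
\[C_\bullet\big(G(S);Y\otimes V_{\psi_1}(S)\otimes\dots\otimes V_{\psi_{m'}}(S)\big)[\epsilon],\qquad m'<m,\quad\epsilon\in\{0,1\},\]
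where the $\psi_j$ are products of the $\chi_i$. The construction is natural for $S\subset\Sigma_1^1\natural S$, with the characters extended trivially.
\end{lem}

\begin{proof}
By (F1), the module $Y'$ has a filtration with quotients
\[Y\otimes\lambda_{\psi_J}(q)\otimes\bigotimes_{i\notin J}V_{\chi_i}(S),\qquad 1\in J\subset\{1,\dots,m\},\quad\psi_J=\prod_{i\in J}\chi_i.\]
The top quotient is the one with $J=\{1\}$. The kernel of $G(S')\to G(S)$ is $\pi_1(S)$. Its homology with coefficients in $\lambda_\psi(q)$ is $V_\psi(S)$ in degree one, and in degree zero it is $\C$ or $0$ according as $\psi=1$ or not. So the top quotient contributes exactly $C_\bullet(G(S);Y\otimes V_{\vec\chi}(S))[1]$. The other quotients contribute complexes of the second listed kind. Rotating the resulting exact triangle gives the lemma.
\end{proof}

\begin{prop}\label{vanish}
Fix a primitive $x\in H_1(\Sigma_g^1;\Z)$. Let $\lambda=\bigotimes_q\lambda_{\psi_q}(q)$, where $q$ runs over the punctures of $S$ and $\psi_q(x)\ne1$ for some $q$. Let $U$ be a tensor product of any number of modules $V_\chi(\bar S)$, where $\chi(x)=1$ and $\bar S$ is $S$ with some punctures filled in. Then for all characters $\chi_1,\dots,\chi_m$,
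\[H_e\big(G(S);\lambda\otimes U\otimes V_{\vec\chi}(S)\big)=0\qquad\text{for }e\le g-2-m.\]
\end{prop}

\begin{proof}
First let $m=0$. Let $\I^+$ be the kernel of the action of $\Mod(S)$ on $H_1(\Sigma_g;\Z)$. It is normal in $G(S)$, so it suffices to prove the vanishing for $\I^+$. The quotient $\I^+/\I$ is abelian. By Poincar\'e--Lefschetz duality, $\I$ fixes the homology class of an arc from the boundary to a puncture, so it acts trivially on $\lambda$.

Choose $q$ with $\psi_q(x)\ne1$. Let $f=T_\gamma T_{\gamma'}^{-1}\in\I^+$ push $q$ around a simple loop of class $x$. By (F3) and Lemma \ref{unip}, the commuting twists $T_\gamma$ and $T_{\gamma'}$ act unipotently on $H_j(\I;U)$ for $j\le g-2$. On the other hand $f$ acts on $\lambda$ by a scalar different from $1$. So $f-1$ is invertible on $\lambda\otimes H_j(\I;U)$. Since $f$ is central in $\I^+/\I$, all the groups $H_i(\I^+/\I;\lambda\otimes H_j(\I;U))$ vanish. This settles $m=0$.

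Now use induction on $m$, for all $S$ at once. If $\chi_1(x)=1$, absorb $V_{\chi_1}$ into $U$. Otherwise apply Lemma \ref{trade} with $Y=\lambda\otimes U$. The module $Y'$ is of the same form, with $m-1$ in place of $m$, so its homology vanishes in degrees $e+1\le g-1-m$. The remaining complexes have $m'<m$.
\end{proof}

\section{Twisted Cohomology of the Level-$\ell$ Mapping Class Groups}

\subsection{Case of $\Mod_g^1(\ell)$}

The heart of Theorem \ref{B} is the following stability theorem.

\begin{thm}\label{stab}
Let $\chi_1,\dots,\chi_r$ be characters on $\Sigma_{g-1}^1$, extended trivially to $\Sigma_g^1=\Sigma_1^1\natural\Sigma_{g-1}^1$. Then
\[H_d\big(\Gamma_g(\ell),\Gamma_{g-1}(\ell);V_{\vec\chi}\big)=0\qquad\text{for }3d+r\le2g-4.\]
\end{thm}

We use induction on $r$, for all $g$, $d$ and characters at once. Let $\rho$ be the least number of generators of the group $\langle\chi_1,\dots,\chi_r\rangle$.

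\begin{proof}[Proof of Theorem \ref{stab} when $r\le2\rho-2$]
Let $K\subset H_1(\Sigma_{g-1}^1;\Z)$ be the common kernel of $\chi_1,\dots,\chi_{\rho-1}$. These characters generate a proper subgroup of $\langle\chi_1,\dots,\chi_r\rangle$, so some $\chi_i$ is nontrivial on $K$. The quotient by $K$ is generated by $\rho-1<2(g-1)$ elements. Hence there is a basis $(z_j)$ of the homology such that $K$ is spanned by $z_1$ and multiples $n_jz_j$ for $j\ge2$. So $K$ is spanned by the primitive vectors $z_1$ and $z_1+n_jz_j$. Thus there is a primitive $x$ for which the number $m$ of indices with $\chi_i(x)\ne1$ satisfies $1\le m\le r-\rho+1$.

Apply Lemma \ref{trade} to these $m$ characters, in genus $g-1$ and in genus $g$, with $Y$ the product of the other factors. Pass to mapping cones. The complexes with $m'<m$ have fewer than $r$ tensor factors, so by induction they contribute nothing in degree $d$. The remaining contribution is the relative homology of $Y'$ in degree $d+1$. By Proposition \ref{vanish} in both genera, it vanishes if $d+(m-1)\le g-3$. This holds because, for $d\ge0$,
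\[d+m-1\le d+r-\rho\le d+\tfrac r2-1\le\tfrac12(3d+r)-1\le g-3.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab} when $r\ge2\rho-1$]
By the Smith normal form, $\chi_i=\xi_i\circ\mu_0$ for a surjection $\mu_0$ onto $(\Z/\ell)^\rho$ and characters $\xi_i$ of that group. We fix the $\xi_i$ and let the genus and the surjection vary. Call a pair $(g,d)$ \emph{low} if $d\ge0$ and $3d+r\le2g-4$. Since $r\ge2\rho-1$,
\begin{equation}\label{low}
d\le g-\rho-2\qquad\text{for every low pair }(g,d).
\end{equation}

Let $I=\{1,\dots,r\}$. For $J\subset I$ put $V_\mu^J=\bigotimes_{i\in J}V_{\xi_i\mu}(\Sigma_g^1)$ and
\[\bA(g,J)=C_\bullet\big(\Gamma_g;H_1(\Sigma_g^1)^{\otimes J}\big),\qquad\bM(g,J)=C_\bullet\Big(\Gamma_g;\bigoplus_\mu V_\mu^J\Big),\]
where $\mu$ runs over the surjections $H_1(\Sigma_g^1;\Z)\to(\Z/\ell)^\rho$.

Under $\natural$, the groups $\Gamma_g$ form a strict monoidal groupoid with a braiding \cite[Section 3]{GKRW}. So the shuffle product makes $\bA$ an associative differential graded algebra, in which a product is zero unless the two index sets are disjoint. By (F2), extending $\mu$ by zero makes $\bM$ an $\bA$-bimodule. Let $\bR=\bA(-,\emptyset)$, and let $\sigma\in\bR(1)$ be the canonical $0$-cycle. Let $\bN(g,J)$ be the cone of \emph{left} multiplication $\sigma\colon\bM(g-1,J)\to\bM(g,J)$. Then $\bN$ is a \emph{right} $\bA$-module. We write $\bN_I$ for the right $\bR$-module $\bN(-,I)$.

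\smallskip
\textbf{Step 1: the homology of $\bN$.} Let $g\ge\rho+1$. Stabilization is then a bijection from $\Gamma_{g-1}$-orbits to $\Gamma_g$-orbits of surjections. It is onto because $\cS(\mu)\ne\emptyset$, by Proposition \ref{trivial}. For injectivity, write $\mu$ as the pairing with a partial basis of $\D$. By Lemma \ref{witt}, the orbit of $\mu$ is determined by the pairings among these vectors, and stabilization preserves them.

By Shapiro's lemma, $H_d(\bN(g,J))$ is thus the sum over orbits of the groups $H_d(\Gamma_g(\mu),\Gamma_{g-1}(\mu);V_\mu^J)$. Suppose $d\ge0$ and $3d+|J|\le2g-4$. Then $d\le g-3$, except in the trivial case $(g,d,J)=(2,0,\emptyset)$. So Proposition \ref{level} allows us to replace both groups by their level-$\ell$ subgroups.

This has two consequences. First, it suffices to prove that $H_d(\bN_I(g))=0$ for low pairs. Second, the induction on $r$ gives
\begin{equation}\label{hyp}
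J\ne I\text{ and }H_d(\bN(g,J))\ne0\quad\Longrightarrow\quad g\le\rho\ \text{ or }\ 3d+|J|>2g-4.
\end{equation}

\smallskip
\textbf{Step 2: two bar complexes.} Augment $\bA$ by killing positive genus, and use reduced bar complexes. The terms of $B(\bM,\bA,\C)(g,I)$ are
\[\bM(g_0,J_0)\otimes\bA(g_1,J_1)\otimes\dots\otimes\bA(g_n,J_n),\]
where $g_1,\dots,g_n\ge1$, the $g_i$ sum to $g$, and the $J_i$ partition $I$. The group $\Gamma_g$ acts transitively on chains of $n$ summands with these successive genera, with stabilizer $\prod\Gamma_{g_i}$. If $\mu$ vanishes on such a chain, then by (F2) the module $V_\mu^I$ restricts to the sum, over all $(J_0,\dots,J_n)$, of the coefficient modules above. Shapiro's lemma therefore gives
\[B(\bM,\bA,\C)(g,I)\simeq C_\bullet\Big(\Gamma_g;\bigoplus_\mu K(\cS(\mu))\otimes V_\mu^I\Big).\]
This is $\succeq g-\rho$ by Proposition \ref{trivial}. Taking cones,
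\begin{equation}\label{bar1}
B(\bN,\bA,\C)(g,I)\succeq g-\rho.
\end{equation}

In the same way, for $g\ge1$,
\[B(\C,\bA,\C)(g,J)\simeq C_\bullet\big(\Gamma_g;K(\cS^\circ(\Sigma_g^1))[1]\otimes H_1(\Sigma_g^1)^{\otimes J}\big),\]
which is $\succeq g$ by Theorem \ref{known}(2). For $g=|J|=1$ it is $\succeq2$, because $\Gamma_1$ has no coinvariants in $H_1(\Sigma_1^1)$. For $g=0$ and $J\ne\emptyset$ the bar complex is zero. Hence
\begin{equation}\label{bar2}
J\ne\emptyset\text{ and }H_d(B(\C,\bA,\C)(g,J))\ne0\quad\Longrightarrow\quad d\ge g\ \text{ and }\ 3(d-1)+|J|\ge2g.
\end{equation}

\smallskip
\textbf{Step 3: $H_d(B(\bN_I,\bR,\C)(g))=0$ for low pairs.} This complex is the subcomplex of $B(\bN,\bA,\C)(g,I)$ in which $J_0=I$. By \eqref{low} and \eqref{bar1}, it suffices to show that the quotient has no homology in degree $d+1$. Filtering by $g_0$, the quotient is built from the complexes
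\[\bN(g',J)\otimes B(\C,\bA,\C)(g'',I\setminus J),\qquad J\ne I,\quad g'+g''=g.\]
Suppose the two factors have nonzero homology in degrees $d'$ and $d''$ with $d'+d''=d+1$. We use \eqref{hyp} and \eqref{bar2}. If $g'\le\rho$, then $d+1\ge d''\ge g-\rho$, contradicting \eqref{low}. Otherwise
\[3d+r=(3d'+|J|)+\big(3(d''-1)+|I\setminus J|\big)>(2g'-4)+2g'',\]
so $(g,d)$ is not low. This proves Step 3.

\smallskip
\textbf{Step 4: right multiplication by $\sigma$ is onto $H_d(\bN_I(g))$ for low pairs.} Let $\bR/\sigma$ be the cone of right multiplication by $\sigma$ on $\bR$. It is a left $\bR$-module. The cone of right multiplication by $\sigma$ on $\bN_I$ is quasi-isomorphic to $B(\bN_I,\bR,\bR/\sigma)$. Filtering by the genus of the last factor, it is built from the complexes
\[B(\bN_I,\bR,\C)(g')\otimes(\bR/\sigma)(g'').\]
By Theorem \ref{harer}, the second factor has homology only in degrees $d''$ with $3d''\ge2g''$. So by Step 3 the cone has no homology at low pairs.

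\smallskip
\textbf{Step 5: right multiplication by $\sigma$ is zero on $H_\bullet(\bN_I)$.} Write $s$ and $s'$ for left and right multiplication by $\sigma$ on $\bM$. They commute. Conjugation by the braidings $\beta_g\in\Gamma_{g+1}$, which move a handle from the right of $\Sigma_g^1$ to its left, gives a homotopy $h$ with $\partial h+h\partial=s'-s$.

The differential of $\bN$ is $(z,u)\mapsto(\partial z+su,-\partial u)$. If $(z,u)$ is a cycle, the boundary of $(hz,z-hu)$ is
\[(s'z,s'u)-\big((sh-hs)u,\,0\big).\]
So it suffices to show that $(sh-hs)u$ is a boundary. Both $sh$ and $hs$ are conjugation homotopies from $ss'$ to $s^2$. They belong to the elements $1\natural\beta_g$ and $\beta_{g+1}=(\beta_1\natural1)(1\natural\beta_g)$ respectively. These differ by $\beta_1\in\Gamma_2$, which is supported on the two added handles. Therefore $(sh-hs)u$ is homologous to $\pm[\beta_1]\cdot u$, where $[\beta_1]\in H_1(\Gamma_2)$. But $H_1(\Gamma_2;\Z)=\Z/10$, so $[\beta_1]=0$ over $\C$.

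\smallskip
Steps 4 and 5 show that $H_d(\bN_I(g))=0$ for low pairs. By Step 1, this completes the induction.
\end{proof}

\subsection{Large genus}

The next statement is Zhong's theorem. We repeat the stratification argument of \cite{Loo96,Zho}, since we need it for the specific map $\Theta$.

\begin{prop}\label{stable}
Let $b\ge1$. Then $\Theta$ is an isomorphism when $g$ is large compared with $k$ and $r$.
\end{prop}

\begin{proof}
We work in a fixed range of degrees. Stratify $\mathcal E^r$ by $\D$-weighted partitions. By \eqref{birman}, a stratum with $m$ blocks is a classifying space for $\Mod_{g,p+m}^b(\ell)$. By Theorem \ref{large}, its cohomology is the polynomial ring over $R$ on the $v_B$. This is concentrated in even degrees, and the strata have even codimension. So the Thom--Gysin sequences split into short exact sequences. Hence $H^\bullet(\mathcal E^r;\Q)$ has an $R$-basis consisting of all the $a_{\widetilde P}\prod v_B^{n_B}$ with $n_B\ge0$.

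A point $*$ near the boundary of $S_\D$ gives a section of $\mathcal E$. The edge map identifies $H^k(\Gamma;\fH^{\otimes r})$ with the common kernel of the $r$ restrictions to $y_i=*$. The $i$-th restriction kills a basis element unless $\{i\}$ is a block with exponent $0$. It maps the remaining basis elements bijectively to the basis for $\mathcal E^{r-1}$. So the common kernel has basis \eqref{basis}.
\end{proof}

The map $\Theta$ commutes with the action of $\D^r$. Over $\C$ it therefore splits into maps $\Theta_{\vec\chi}$ with target $H_k(\Gamma;V_{\vec\chi})^*$. The source of $\Theta_{\vec\chi}$ has an $R$-basis indexed by exponents $n_B$ as in \eqref{basis} and ordinary partitions such that
\begin{equation}\label{neutral}
\prod_{i\in B}\chi_i=1\qquad\text{for every block }B.
\end{equation}
Up to a nonzero scalar, the corresponding class is the Gysin image of $\prod v_B^{n_B}$ from the partial diagonal in the fiber product of the universal $S$-bundle. Here the coefficients are dual to $L_{\chi_1}\boxtimes\dots\boxtimes L_{\chi_r}$, which is trivial along that diagonal by \eqref{neutral}. These classes are compatible with the inclusions $S\subset\Sigma_n^1\natural S$, when the characters are extended trivially.

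\subsection{Proof of Theorem \ref{B}(1) and (2)}

First let $b\ge1$. Put $S^+=\Sigma_n^1\natural S$, with $n$ large compared with $g$, $p$ and $b$. We claim that for all characters on $S$,
\begin{equation}\label{rel}
H_d\big(\Mod(S^+)(\ell),\Mod(S)(\ell);V_{\vec\chi}\big)=0\qquad\text{for }3d+r\le2g-2.
\end{equation}
For $S=\Sigma_g^1$ this follows from Theorem \ref{stab} in genera $g+1,\dots,g+n$. We proceed by induction on the number of holes.

Suppose $S=S_0\setminus q$. By (F1), $V_{\vec\chi}(S)$ has a filtration whose quotients are products $V^J=\bigotimes_{i\in J}V_{\chi_i}(S_0)$. By \eqref{birman}, the chain complex for $S$ is built from the chain complexes for $S_0$ with coefficients in $V^J$ and in $V^J\otimes V_\psi[1]$, where $\psi$ runs over all characters. The same holds for $S^+$.

On $S_0^+$ there are additional characters $\psi$, which are nontrivial on $\Sigma_n^1$. For these, no partition satisfies \eqref{neutral}. By Proposition \ref{stable} they contribute nothing in our range, and we may project them away. The remaining cones vanish in degree $d$ by induction, since $3(d-1)+(r+1)\le3d+r$.

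If $S$ is obtained by blowing up a puncture, then by \eqref{central} its cone is built from the cone for the punctured surface and its shift by $1$. This proves \eqref{rel}.

By \eqref{rel}, restriction from $S^+$ to $S$ on $H_k(-;V_{\vec\chi})^*$ is injective for $3k+r\le2g-2$. It is bijective for $3(k+1)+r\le2g-2$. For $S^+$ the map $\Theta_{\vec\chi}$ is an isomorphism by Proposition \ref{stable}, and its source is the same for $S$ and $S^+$. This proves (1) and (2) when $b\ge1$.

Now let $b=0$. Blow up the first puncture to obtain $S'$, with level-$\ell$ group $\Gamma'$ and ring $R'$. Then $R=R'[e_1]$, and $S$ and $S'$ have the same module $\fH$. Assume $3k+r\le2g-2$. By (1) for $S'$, every class in $H^{k-1}(\Gamma';\fH^{\otimes r})$ is in the image of $\Theta$, and so extends to $\Gamma$. The Gysin sequence of \eqref{central} then gives an exact sequence
\[0\to H^{k-2}(\Gamma;\fH^{\otimes r})\xrightarrow{\ e_1\ }H^k(\Gamma;\fH^{\otimes r})\to H^k(\Gamma';\fH^{\otimes r}).\]
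The maps $\Theta$ send the sequence $0\to R\xrightarrow{e_1}R\to R'\to0$, tensored with $A_r'(\ell)$, to this one. The left-hand map is an isomorphism by induction on $k$. So the middle map is injective, and it is bijective whenever the right-hand map is. \qed

\subsection{Proof of Theorem \ref{B}(3)}

We follow Morita's method \cite{Mor}. Put $N=3k+r$, which is even and larger than $2g$. Let $\mathcal C\to B\Mod_{g,1}$ be the universal closed surface, with section $y_0$. On $\mathcal C^N$, let $\Delta_{ij}$ be dual to $\{y_i=y_j\}$, and let $v_i$ be the vertical Euler class at $y_i$. Put
\[\omega_{ij}=\Delta_{ij}-\Delta_{i0}-\Delta_{0j}+v_0,\qquad\Omega=\sum\prod\omega_{ij},\]
where the sum is over the perfect matchings of $\{1,\dots,N\}$.

The class $\omega_{ij}$ vanishes on $\{y_i=y_0\}$ and on $\{y_j=y_0\}$. So $\Omega$ lies in the summand $H^N((\mathcal C,y_0)^N;\Q)$, which is the space of invariants in $H^1(\Sigma_g;\Q)^{\otimes N}$. Since $\Omega$ is symmetric in the points, it is an alternating tensor. As $N>2g$, we get $\Omega=0$.

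Restrict $\Omega$ to the locus where the first $3k$ points coincide in $k$ triples, and integrate over those $k$ points. Then restrict the other $r$ points to the complement of $y_0$. This gives a relation of degree $k+r$, which we now show is nontrivial.

Each matching defines a graph with $k$ trivalent and $r$ univalent vertices. Expanding the product replaces each edge $ij$ by itself, by an edge from $0$ to one of its ends, or by a factor $v_0$. A connected component with $n$ independent cycles equals its diagonal class times $v^n$. So a term vanishes if the component of $0$ contains a univalent vertex, and it is a multiple of $v_0$ if that component contains a cycle.

Consider a remaining term without a factor $v_0$. The component of $0$ is a tree on $0$ and $m$ trivalent vertices, so it has $m$ edges. It also contains the replacement of every original edge meeting those $m$ vertices, and there are at least $3m/2$ of these. Hence $m=0$. So modulo $v_0$, each matching contributes only the product of its $\Delta_{ij}$.

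In that product, a component without univalent vertices has $n\ge2$ and integrates to $\kappa_{n-1}$. A component whose univalent vertices form the set $B$ gives the diagonal class of $B$ times $v_B^n$, and $n\ge1$ if $|B|=1$. So modulo $v_0$ the relation is a nonempty sum of such monomials with positive coefficients.

Finally, pull back to $\mathcal E^r$ by filling in all holes but one. The class $v_0$ becomes $0$ or one of the $e_j$. A diagonal class becomes the sum of the $a_{\widetilde P}$ over all weights. Among the multiples of $v_0$, those with a singleton block of exponent $0$ are killed by the edge map. What remains is a nonzero element of the kernel of $\Theta$. \qed

\begin{remark}\label{even}
Let $\ell$ be even, $k=0$ and $r=2g$, and take every $\chi_i$ to be the same character $\chi$ of order $2$. The sum of the classes of all perfect matchings is the restriction of an alternating tensor in $H^1(\Sigma_g;L_\chi)^{\otimes2g}$. Since $\dim H^1(\Sigma_g;L_\chi)=2g-2$, it vanishes. So $\Theta$ can fail to be injective when $3k+r=2g$.
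\end{remark}

\section{Infinitesimal Rigidity of Symplectic Prym Representations}

Let $\bar\fH$ be the first rational cohomology of the $\D$-cover of the closed surface $\Sigma_g$.

\begin{lem}\label{closed}
If $g\ge5$ and $p+b\ge1$, then $H^1(\Mod_{g,p}^b(\ell);\bar\fH^{\otimes2})=0$.
\end{lem}

\begin{proof}
Put $\Gamma=\Mod_{g,p}^b(\ell)$. Theorem \ref{B} with $(k,r)=(0,1)$ and $(1,2)$ gives $H^0(\Gamma;\fH)=0$ and $H^1(\Gamma;\fH^{\otimes2})=0$. The group $\Gamma$ fixes every hole of $S_\D$, so it acts trivially on $Z=\fH/\bar\fH$. The quotient $\fH^{\otimes2}/\bar\fH^{\otimes2}$ embeds in $(\fH\otimes Z)\oplus(Z\otimes\fH)$, and therefore has no invariants. The long exact sequence now shows that $H^1(\Gamma;\bar\fH^{\otimes2})$ injects into $H^1(\Gamma;\fH^{\otimes2})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
First let $p+b\ge1$, and choose $\ell\ge2$ divisible by $|A|$. Then $\Mod_{g,p}^b(\ell)$ has finite index in $\Mod(S,A)$. Averaging over deck transformations shows that $H^1(\widehat S;\mathbb R)$ is a direct summand of $\bar\fH\otimes\mathbb R$. The symplectic form identifies $\mathfrak g_A$ with the $A$-invariant symmetric tensors in $H^1(\widehat S;\mathbb R)^{\otimes2}$, which again form a direct summand. By Lemma \ref{closed}, $H^1(\Mod_{g,p}^b(\ell);\mathfrak g_A)=0$. Restriction to a finite-index subgroup is injective on cohomology with real coefficients, so $H^1(\Mod(S,A);\mathfrak g_A)=0$.

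If $S$ is closed, then $\Mod(\Sigma_{g,1},A)$ surjects onto $\Mod(S,A)$, and inflation is injective on $H^1$.
\end{proof}

\end{document}
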